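\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\E{\mathbb E}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cM{\mathcal M}
\def\la{\langle}\def\ra{\rangle}\def\d{\partial}\def\eps{\varepsilon}

\begin{document}

\title[The Lyapunov exponent of the Hamiltonian mean field model]
{From Landau damping to weak chaos: the $N^{-1/3}$ bound on the Lyapunov exponent of the Hamiltonian mean field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the largest Lyapunov exponent of the Hamiltonian mean field model with $N$ rotors by $CN^{-1/3}(\log N)^4$, at every energy above the phase transition and outside a set of initial data of very small measure. Up to the logarithm, this is the upper bound in the law $N^{-1/3}$ observed by Latora, Rapisarda and Ruffo and predicted by Firpo. The lower bound remains open. The result holds for any smooth pair potential on the circle in its homogeneous phase. The proof combines the invariance of the equilibrium measure with a stability theorem valid up to time $N^{1/3}(\log N)^{-3}$, in which the field is measured only through its resonant part and Landau damping neutralizes the collective response. We also show that this time scale is optimal up to logarithms.
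\end{abstract}

\maketitle

\section{Introduction to chaos in the mean field limit and statement of the result}

A system of $N$ particles with long range forces is expected to be chaotic for each $N$. Yet as $N\to\infty$ its particles move in a self-consistent field, which in a homogeneous state is zero. How fast chaos disappears in this limit has been studied mostly on the Hamiltonian mean field (HMF) model of Antoni and Ruffo \cite{AR}; see \cite{CDR} for a review.

In 1998, Latora, Rapisarda and Ruffo \cite{LRR} found numerically that in the high energy phase the largest Lyapunov exponent decays like $N^{-1/3}$, and Firpo \cite{Firpo} obtained this law from a geometric approximation. It has since been supported by random matrix arguments \cite{AV} and further simulations \cite{GTCPT}. The theoretical arguments all replace the coefficients of the linearized equations by a noise. We know of no proof, even of the fact that the exponent tends to zero.

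\medskip

The classical result on the mean field limit is the following.

\begin{Thm}[Braun--Hepp \cite{BH}, Dobrushin \cite{Dob}]
For a smooth pair potential, the Wasserstein distance between the empirical measure of the particles and a solution of the Vlasov equation grows at most by a factor $e^{Ct}$, with $C$ independent of $N$.
\end{Thm}

This is informative up to times of order $\log N$, and the underlying Gronwall argument only shows that the Lyapunov exponent is bounded. Near unstable profiles the time $\log N$ cannot be improved \cite{HKN}. Near a class of stable profiles, Caglioti and Rousset \cite{CR} reached times of order $N^{1/8}$. Close to equilibrium, Duerinckx and Saint-Raymond \cite{DSR} justified the Lenard--Balescu correction up to times $N^r$, for a small $r>0$. Times of order $N$ are accessible for a tagged particle when the background particles do not interact with each other \cite{BLB}.

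These works concern distributions of particles. Here we control the differential of the $N$-particle flow, in all directions, on a time window of length almost $N^{1/3}$. Since the equilibrium measure is invariant, this is enough to bound the Lyapunov exponent.

\subsection{Setting of the problem}

\subsubsection{The model}
Let $\T=\R/2\pi\Z$ and let $W=\sum_{k\ne0}\hat W_ke^{ikx}$ be a smooth, real, even potential on $\T$, not identically zero. We consider
$$
H_N:=\frac12\sum_{j=1}^Nv_j^2+U_N\,,\qquad U_N:=\frac1{2N}\sum_{j,l=1}^NW(x_j-x_l)\,,
$$
and denote by $\Phi_t$ the flow of
\begin{equation}\label{newton}
\dot x_j=v_j\,,\qquad \dot v_j=-\frac1N\sum_{l}W'(x_j-x_l)\,.
\end{equation}
We write $z_j=(x_j,v_j)$ and $Z_N=(z_1,\dots,z_N)$. The HMF model is the case $W=-\cos$.

A tangent vector $(y_j,\dot y_j)_{j\le N}$ evolves according to
\begin{equation}\label{tangent}
\ddot y_j=q_jy_j+\frac1N\sum_lW''(x_j-x_l)\,y_l\,,\qquad q_j:=-\frac1N\sum_lW''(x_j-x_l)\,.
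\end{equation}
We use the maximum norm on tangent vectors, so that
\begin{equation}\label{trivial}
\|D\Phi_t\|\le e^{Ct}\qquad(t\geq0)\,,
\end{equation}
with $C$ depending only on $W$. The largest Lyapunov exponent is
$$
\lambda_N(Z_N):=\limsup_{t\to\infty}\frac1t\log\|D\Phi_t(Z_N)\|\,.
$$

\subsubsection{The equilibrium measures}
Given $\beta>0$, we denote by $\P_N$ either the canonical measure, proportional to $e^{-\beta H_N}dZ_N$, or the microcanonical measure, proportional to $\delta(H_N-N/2\beta)dZ_N$. Both are invariant. The corresponding expectation is $\E_N$.

We say that $\beta$ belongs to the \emph{homogeneous phase} if
\begin{equation}\label{phase}
1+\beta\hat W_k>0\ \text{ for all }k\,,\quad\text{and}\quad
\sup_N\int_{\T^N}e^{-\beta'U_N}\frac{dx_1\dots dx_N}{(2\pi)^N}<\infty\ \text{ for some }\beta'>\beta\,.
\end{equation}
If $\hat W\ge0$, then $U_N\ge0$ and every $\beta$ qualifies. For the HMF model, \eqref{phase} holds for all $\beta$ below the critical value $2$ (see Appendix \ref{app-data}).

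\subsubsection{Stable profiles and well distributed configurations}
Let $f$ be a probability density on $\R$, of class $C^3$, with $|f^{(n)}(v)|\le Ce^{-c|v|}$ for $n\le3$. Set $\hat f(u):=\int e^{-iuv}f(v)dv$ and
$$
K_k(t):=k^2\hat W_k\,t\,\hat f(kt)\,,\qquad \tilde K_k(\zeta):=\int_0^\infty e^{-\zeta t}K_k(t)\,dt\,.
$$
We say that $f$ is \emph{stable} if it satisfies Penrose's condition \cite{Pen}:
$$
1+\tilde K_k(\zeta)\ne0\qquad\text{for all }k\ne0\text{ and }\operatorname{Re}\zeta\ge0\,.
$$
Under \eqref{phase}, the Maxwellian $M_\beta(v)=\sqr{\beta/2\pi}\,e^{-\beta v^2/2}$ is stable (see Appendix \ref{app-vlasov}).

Throughout the paper,
$$
L:=\log N\,,\qquad \mu_N:=\frac1N\sum_j\delta_{z_j}\,,\qquad d\bar\mu:=f(v)\,dz\,,\qquad \nu:=\mu_N-\bar\mu\,,
$$
where $dz:=dx\,dv/2\pi$.

\begin{Def}
Given $A\ge1$, a configuration $Z_N$ is \emph{well distributed}, and we write $Z_N\in\cG_N(A)$, if $\max_j|v_j|\le L^2$ and
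\begin{equation}\label{discrepancy}
|\nu(R)|\le A\Big(\sqrt{\frac{|R|L}N}+\frac LN\Big)
\end{equation}
for every rectangle $R\subset[0,2\pi)\times\R$, of area $|R|$.
\end{Def}

\subsection{Statement of the results}

\subsubsection{The Lyapunov exponent}

\begin{Thm}\label{thm-main}
Assume \eqref{phase}. For every $m\ge1$ there is a constant $C$ such that for $N$ large enough, in both the canonical and the microcanonical ensembles,
$$
\P_N\Big(\lambda_N>C\,\frac{(\log N)^4}{N^{1/3}}\Big)\le N^{-m}\,.
$$
In particular $\E_N\lambda_N\le CN^{-1/3}(\log N)^4$.
\end{Thm}

No ergodicity assumption is made. The HMF potential is usually written $1-\cos$. The energy per particle is then $\frac12+\frac1{2\beta}$, and the transition takes place at $3/4$.

\begin{Cor}\label{cor-hmf}
Consider the HMF model in the microcanonical ensemble, at any energy per particle larger than $3/4$. Its mean largest Lyapunov exponent is $O(N^{-1/3}(\log N)^4)$, and so is its Kolmogorov--Sinai entropy per particle.
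\end{Cor}

\subsubsection{The time scale $N^{1/3}$}
Theorem \ref{thm-main} follows from a deterministic statement, which holds near any stable profile. Let $Y_j$ solve
$$
\ddot Y_j=q_jY_j\,,\qquad Y_j(0)=0\,,\quad\dot Y_j(0)=1\,.
$$
It is the response of $x_j(t)$ to a change of $v_j(0)$ when the field is kept fixed. For free particles $Y_j(t)=t$.

\begin{Thm}\label{thm-window}
Let $f$ be stable and let $A\ge1$. There is a constant $C$ such that for $N$ large enough, for all $Z_N\in\cG_N(A)$, all
$$
1\le T\le T_N:=\frac{N^{1/3}}{(\log N)^3}
$$
and all $t\in[0,T]$, one has
\begin{equation}\label{tangent-bound}
\|D\Phi_t(Z_N)\|\le CT^3\,,
\end{equation}
and for every $j$
\begin{equation}\label{free}
|x_j(t)-x_j-tv_j|+T|v_j(t)-v_j|+|\dot Y_j(t)-1|\le CL^{5/2}\sqrt{\frac{T^3}N}\,.
\end{equation}
\end{Thm}

Thus no $Y_j$ vanishes on $(0,T_N]$. The next result shows that the exponent $1/3$ cannot be improved in this statement.

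\begin{Thm}\label{thm-sharp}
Assume \eqref{phase}. There is $c>0$ such that for $N$ large enough, in the canonical ensemble,
$$
\P_N\Big(Y_1(t)=0\text{ for some }0<t\le N^{1/3}(\log N)^3\Big)\ge\frac c{(\log N)^{10}}\,.
$$
\end{Thm}

The tangent dynamics therefore ceases to be that of free particles at time $N^{1/3+o(1)}$. This does not imply a lower bound on $\lambda_N$ (see Section \ref{sec-open}).

\section{Strategy of the proof}\label{sec-strategy}

The exponent $1/3$ is easy to guess. The coefficient $q_j$ has size $N^{-1/2}$ and a correlation time of order one. If it is replaced by a white noise of intensity $1/N$, the only time scale in $\ddot y=q_jy$ is $N^{1/3}$. A proof has to face two difficulties.
\begin{itemize}
\item The coefficient $q_j$ is produced by the particles on which it acts, so no independence is available at positive times.
\item The other term in \eqref{tangent} is of order one. It is harmless only because of Landau damping, which is a property of continuous distributions.
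\end{itemize}
We deal with the first by proving estimates which are uniform over all fields with a small resonant part. For the second, we compare the response of the particles with that of the continuous medium.

\medskip
\noindent{\bf Notation.} In Sections \ref{sec-strategy} to \ref{sec-window}, we fix a stable profile $f$, a configuration $Z_N\in\cG_N(A)$, and times $1\le T\le T_N$ and $0<\tau\le T$. Functions of time are defined on $[0,\tau]$. The constants $C,c$ depend only on $W$, $f$ and $A$, and $N$ is large. We set
\begin{equation}\label{sigma}
\sigma:=L^{5/2}\sqrt{T/N}\,,\qquad\text{so that}\qquad T\sigma\le L^{-2}\,.
\end{equation}

\subsection{The self-consistent equation}
Let $\cA$ be the space of sequences $a=(a_k)_{k\ne0}$ of continuous functions of time, such that $a_{-k}=\overline{a_k}$ and $\sup_{k,t}|k|^{-5}|a_k(t)|<\infty$. Each $a\in\cA$ defines a real field, smooth in $x$,
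$$
E_a(t,x):=-\sum_{k\ne0}ik\hat W_k\,a_k(t)\,e^{ikx}\,.
$$
For $z=(x,v)$, let $X(t,z)$ solve $\ddot X=E_a(t,X)$ with initial datum $z$. We write
$$
X=x+tv+\xi\,,\qquad V:=\dot X=v+\dot\xi\,,\qquad q:=\d_xE_a(t,X)\,.
$$
The density modes of $N$ test particles moving in this field are
$$
\cF(a)_k(t):=\int e^{-ikX(t,z)}\,d\mu_N(z)\,.
$$
Let $\rho_k(t):=\frac1N\sum_je^{-ikx_j(t)}$ be the modes of the solution to \eqref{newton}. The force in \eqref{newton} is $E_\rho(t,x_j)$, hence
\begin{equation}\label{fixed}
\rho=\cF(\rho)\,.
\end{equation}
The derivative of $\cF$ at $a$ in the direction $b\in\cA$ is
\begin{equation}\label{defM}
(\cM(a)b)_k(t):=-ik\int e^{-ikX}\eta\,d\mu_N\,,
\end{equation}
where $\eta(t,z)$ solves
\begin{equation}\label{eta}
\ddot\eta=q\eta+E_b(t,X)\,,\qquad\eta(0)=\dot\eta(0)=0\,.
\end{equation}

\subsection{A norm measuring resonances}
A particle with velocity $v$ feels the mode $k$ mostly through the frequency $kv$. This leads us to introduce, for $g$ continuous and $m$ of class $C^1$,
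$$
[g]:=\sup_{\omega\in\R}\ \sup_{t\le\tau}\Big|\int_0^te^{i\omega s}g(s)\,ds\Big|\,,\qquad
\la m\ra:=\sup|m|+T\sup|\dot m|\,,
$$
and to equip $\cA$ with the norm
$$
\|a\|:=\sup_{k\ne0}|k|^{-5}[a_k]\,.
$$
For a signal of size $N^{-1/2}$ with a unit correlation time, one expects $[g]$ to be about $\sqrt{T/N}$, instead of $T/\sqrt N$.

\begin{Lem}\label{lem-norm}
Set $w(\Omega):=T/(1+T|\Omega|)$.
\begin{itemize}
\item[(i)] One has $[e^{i\omega t}g]=[g]\le T\sup|g|$, $\ [gm]\le[g]\la m\ra$ and $\la mm'\ra\le\la m\ra\la m'\ra$.
\item[(ii)] If $g\in C^1$ and $g(0)=0$, then $\sup|g|\le[\dot g]$ and $[\frac d{dt}(mg)]\le2\la m\ra[\dot g]$.
\item[(iii)] For $\Omega\in\R$, $t\le\tau$ and $g$ as in {\rm(ii)},
$$
\Big|\int_0^te^{i\Omega s}m\,ds\Big|\le3w(\Omega)\la m\ra\,,\qquad
\Big|\int_0^te^{i\Omega s}g\,ds\Big|\le3w(\Omega)[\dot g]\,.
$$
\item[(iv)] If $\Gamma\in L^1(\R_+)$ and $\Gamma*g(t):=\int_0^t\Gamma(u)g(t-u)du$, then $[\Gamma*g]\le\|\Gamma\|_{L^1}[g]$.
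\end{itemize}
\end{Lem}

\begin{proof}
The bound on $[gm]$ is an integration by parts, and the rest of (i) is immediate. For (ii), take $\omega=0$, then use $[m\dot g]\le\la m\ra[\dot g]$ and $[\dot mg]\le T\sup|\dot m|\sup|g|$. Estimating the integrals in (iii) either directly or by parts gives the factor $\min(T,2/|\Omega|)\le3w(\Omega)$. Finally (iv) follows from Fubini's theorem.
\end{proof}

\subsection{Decomposition of the linear response}
We write $K*b:=(K_k*b_k)_k$. The stability of $f$ is used through the following fact, proved in Appendix \ref{app-vlasov}. There are kernels $\Gamma_k$, with $\sup_k\|\Gamma_k\|_{L^1(\R_+)}<\infty$, such that
\begin{equation}\label{resolvent}
b+K*b=g\quad\Longrightarrow\quad b=g-\Gamma*g\,,\quad\text{hence}\quad\|b\|\le C\|g\|\,.
\end{equation}
The central estimate states that the response of the $N$ particles is close to that of the linearized Vlasov equation.

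\begin{Prop}\label{prop-response}
There is $\delta_0>0$ such that if $a,b\in\cA$ and $\delta:=T\|a\|\le\delta_0$, then
$$
\|\cM(a)b+K*b\|\le C(\delta L+T\sigma)\,\|b\|\,.
$$
\end{Prop}

We split $\cM=\cM^{\bar\mu}+\cM^\nu$ by replacing $\mu_N$ with $\bar\mu$ or $\nu$ in \eqref{defM}. Section \ref{sec-char} provides the estimates on characteristics. Section \ref{sec-cont} deals with $\cM^{\bar\mu}$, by means of Liouville's theorem, and Section \ref{sec-disc} with $\cM^\nu$. Theorem \ref{thm-window} is deduced in Section \ref{sec-window}, Theorem \ref{thm-sharp} in Section \ref{sec-sharp} and Theorem \ref{thm-main} in Section \ref{sec-end}.

\section{Control of the characteristics}\label{sec-char}

We denote by $D$ either of the derivatives $\d_x$ and $T^{-1}\d_v$ with respect to the initial datum. We denote by $\eta_0$ the solution of \eqref{eta} for $a=0$, so that $\ddot\eta_0=E_b(t,x+tv)$.

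\begin{Lem}\label{lem-char}
If $\delta=T\|a\|\le\delta_0$ with $\delta_0$ small enough, then uniformly in $z$
\begin{equation}\label{xi-est}
[\ddot\xi]\le C\|a\|\,,\qquad\la\xi\ra+\la D\xi\ra\le C\delta\,.
\end{equation}
Moreover, for all $b\in\cA$ and $n\le2$,
\begin{gather}
[\d_x^nE_b(t,X)]\le C\|b\|\,,\qquad[\d_x^nE_b(t,X)-\d_x^nE_b(t,x+tv)]\le C\delta\|b\|\,,\label{field-est}\\
[\ddot\eta]\le C\|b\|\,,\qquad\la\eta\ra+\la D\eta\ra\le CT\|b\|\,,\qquad[\ddot\eta-\ddot\eta_0]\le C\delta\|b\|\,.\label{eta-est}
\end{gather}
\end{Lem}

\begin{proof}
{\bf Step 1.} {\it The trajectory.}
On any initial interval where $T|\dot\xi|\le1$, we have
\begin{equation}\label{phase-est}
\la e^{ik\xi}\ra\le1+|k|\,,\qquad\la e^{ik\xi}-1\ra\le|k|\la\xi\ra\,.
\end{equation}
Since $\hat W_k$ decays rapidly, Lemma \ref{lem-norm}(i) gives on this interval
$$
[\d_x^nE_b(t,X)]\le\sum_k|k|^{n+1}|\hat W_k|\,[b_k]\,\la e^{ik\xi}\ra\le C\|b\|\,.
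$$
Taking $b=a$ and $n=0$, we find $\sup|\dot\xi|\le[\ddot\xi]\le C\|a\|\le C\delta_0/T$. If $C\delta_0<1$, the condition $T|\dot\xi|\le1$ therefore persists up to time $\tau$, and $\la\xi\ra\le C\delta$. The second bound in \eqref{field-est} follows in the same way from the second bound in \eqref{phase-est}.

\medskip
{\bf Step 2.} {\it The linearized equation.}
We now have $[q]\le C\|a\|\le1/(4T)$ if $\delta_0$ is small. Let $\ddot y=qy+g$ with $y(0)=\dot y(0)=0$. Then $\la y\ra\le2T[\ddot y]$, so that $[qy]\le\frac12[\ddot y]$. It follows that
\begin{equation}\label{ode}
[\ddot y]\le2[g]\,,\qquad\la y\ra\le4T[g]\,.
\end{equation}
We apply this four times.
\begin{itemize}
\item For $y=D\xi$, the source is $g=q$ or $g=qt/T$, and $[g]\le C\|a\|$. Hence $\la D\xi\ra\le C\delta$ and $\la DX\ra\le C$.
\item For $y=\eta$, it is $g=E_b(t,X)$, and $[g]\le C\|b\|$.
\item For $y=D\eta$, it is $g=\big(\d_x^2E_a(t,X)\,\eta+\d_xE_b(t,X)\big)DX$, and $[g]\le C(\delta+1)\|b\|$.
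\item Finally $\ddot\eta-\ddot\eta_0=q\eta+E_b(t,X)-E_b(t,x+tv)$, and the bound just obtained on $\la\eta\ra$ gives $[q\eta]\le C\delta\|b\|$.
\end{itemize}
Together with \eqref{field-est}, this proves the lemma.
\end{proof}

\section{Control of the continuous response}\label{sec-cont}

The displacement $\eta$ in \eqref{defM} has size $T\|b\|$, which is too large for a direct comparison with $\eta_0$. We use the conservation of area to replace it with $\dot\eta$, which has size $\|b\|$.

\begin{Prop}\label{prop-cont}
If $\delta=T\|a\|\le\delta_0$, then $\|\cM^{\bar\mu}(a)b+K*b\|\le C\delta L\|b\|$.
\end{Prop}

\begin{proof}
{\bf Step 1.} {\it An exact identity.}
For any field and any $t$, the map $z\mapsto(X,V)$ is an area preserving diffeomorphism of $\T\times\R$. Hence
$$
\int e^{-ikX}f(V)\,dz=0\qquad(k\ne0)\,.
$$
We apply this to the field $E_{a+\theta b}$ and differentiate at $\theta=0$. This is allowed, since $V-v$ and the $\theta$-derivatives of $X$ and $V$ are bounded uniformly in $z$ for $|\theta|\le1$. We get
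$$
-ik\int e^{-ikX}\eta\,f(V)\,dz=-\int e^{-ikX}f'(V)\,\dot\eta\,dz\,,
$$
and therefore
$$
(\cM^{\bar\mu}(a)b)_k=\int e^{-ikX}\Big(ik\eta\,\big(f(V)-f(v)\big)-f'(V)\,\dot\eta\Big)dz\,.
$$
By Lemma \ref{lem-char}, $|\dot\xi|\le C\|a\|$, $|\dot\eta|\le C\|b\|$ and $|\eta|\le CT\|b\|$. Taylor's formula then gives
\begin{equation}\label{expansion}
(\cM^{\bar\mu}(a)b)_k=\int e^{-ik(x+tv)}f'(v)\,(B_k-\dot\eta_0)\,dz+r_k\,,
\end{equation}
where
$$
B_k:=ik\,e^{-ik\xi}\eta\,\dot\xi-(e^{-ik\xi}-1)\,\dot\eta-(\dot\eta-\dot\eta_0)
$$
and $\sup|r_k|\le C|k|\,\|a\|\,\|b\|$. In particular $[r_k]\le C|k|\delta\|b\|$.

\medskip
{\bf Step 2.} {\it The main term.}
Integrating in $x$ selects the mode $k$ of $E_b$, so that
$$
-\int e^{-ik(x+tv)}f'(v)\,\dot\eta_0\,dz
=ik\hat W_k\int_0^tb_k(s)\int e^{-ik(t-s)v}f'(v)\,dv\,ds=-K_k*b_k\,.
$$

\medskip
{\bf Step 3.} {\it The resonant error.}
We have $B_k(0)=0$. By Lemma \ref{lem-norm}(ii), Lemma \ref{lem-char} and \eqref{phase-est},
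$$
[\dot B_k]\le2|k|\la e^{-ik\xi}\eta\ra[\ddot\xi]+2\la e^{-ik\xi}-1\ra[\ddot\eta]+[\ddot\eta-\ddot\eta_0]\le Ck^2\delta\|b\|\,.
$$
Lemma \ref{lem-norm}(iii) now yields
$$
\Big[\int e^{-ik(x+tv)}f'(v)B_k\,dz\Big]\le Ck^2\delta\|b\|\,\sup_\omega\int|f'(v)|\,w(\omega-kv)\,dv\,.
$$
As $f'$ is bounded and integrable, the last integral is at most $C(1+\log T)\le CL$. Inserting these bounds in \eqref{expansion} proves the proposition.
\end{proof}

\section{Control of the discreteness error}\label{sec-disc}

About $N/T$ particles resonate with a given frequency, and each contributes about $T/N$. One therefore expects fluctuations of order $\sqrt{T/N}$. The next lemma gives this bound simultaneously for all slowly varying amplitudes, which may thus depend on $Z_N$.

\begin{Lem}\label{lem-disc}
Let $m(t,z)$ and $Dm(t,z)$ be continuous, and of class $C^1$ in time. Assume that $\la m(\cdot,z)\ra+\la Dm(\cdot,z)\ra\le1$ for all $z$ and both choices of $D$. Then for $k\ne0$
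$$
\Big[\int e^{-ik(x+tv)}m(t,z)\,d\nu(z)\Big]\le Ck^2\sigma\,.
$$
\end{Lem}

\begin{proof}
{\bf Step 1.} {\it One cell.}
For $n\in\Z$, let $\cC_n:=\T\times[n/T,(n+1)/T)$. We claim that for any $C^1$ function $g$
\begin{equation}\label{cell}
\Big|\int_{\cC_n}g\,d\nu\Big|\le\frac{CL^{3/2}}{\sqrt{NT}}\,\sup_{\cC_n}\big(|g|+|\d_xg|+T^{-1}|\d_vg|\big)\,.
\end{equation}
We use the dyadic argument which is classical for empirical measures \cite{Dud}. Normalize the supremum to one, and let $\ell_*$ be the largest integer with $4^{\ell_*}\le N/(TL)$. For $0\le\ell\le\ell_*$, cut $\cC_n$ into $4^\ell$ rectangles with sides $2\pi2^{-\ell}$ and $2^{-\ell}/T$. Their area is at least $L/N$, so by \eqref{discrepancy} each of them satisfies
$$
|\nu(R)|\le C2^{-\ell}\sqrt{L/(NT)}\,.
$$
Let $g_\ell$ be equal on each rectangle to the value of $g$ at its center, and let $g_{-1}:=0$. Then $|g_\ell-g_{\ell-1}|\le C2^{-\ell}$, and
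$$
\Big|\int_{\cC_n}(g_\ell-g_{\ell-1})\,d\nu\Big|\le C\sqrt{L/(NT)}\,.
$$
Since $(\mu_N+\bar\mu)(\cC_n)\le C/T$, the remainder $g-g_{\ell_*}$ contributes at most $C2^{-\ell_*}/T\le C\sqrt{L/(NT)}$. There are at most $CL$ levels, whence \eqref{cell}.

\medskip
{\bf Step 2.} {\it Summation over cells.}
Fix $\omega$ and $t\le\tau$. We have to estimate $\int g\,d\nu$, where
$$
g(z):=e^{-ikx}\int_0^te^{i(\omega-kv)s}m(s,z)\,ds\,.
$$
Applying $D$ replaces $m$ with $Dm-ikm$ or $Dm-ik(s/T)m$. Lemma \ref{lem-norm}(iii) thus gives, on $\cC_n$,
$$
|g|+|Dg|\le C|k|\,w(\omega-kv)\le\frac{Ck^2T}{1+|\omega T-kn|}\,.
$$
The points $kn$ are at mutual distance at least one. By \eqref{cell}, the cells with $|n|\le TL^2+1$ therefore contribute at most
$$
Ck^2\,TL\,\frac{L^{3/2}}{\sqrt{NT}}=Ck^2\sigma\,.
$$
The other cells contain no particle, and contribute at most $CTe^{-cL^2}\le\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop-response}}]
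The quantity $(\cM^\nu(a)b)_k$ has the form considered in Lemma \ref{lem-disc}, with $m=-ik\,\eta\,e^{-ik\xi}$. By Lemma \ref{lem-char} and \eqref{phase-est},
$$
\la m\ra+\la Dm\ra\le C|k|^3T\|b\|\,.
$$
Hence $\|\cM^\nu(a)b\|\le CT\sigma\|b\|$, and we conclude with Proposition \ref{prop-cont}.
\end{proof}

\section{Stability up to time $T_N$}\label{sec-window}

In this section we prove Theorem \ref{thm-window}.

\subsection{Estimate of the field}
Let $\rho^0:=\cF(0)$ denote the modes of the free gas. As $\bar\mu$ is homogeneous, $\rho^0_k=\int e^{-ik(x+tv)}d\nu$. Lemma \ref{lem-disc} with $m=1$ gives $\|\rho^0\|\le C\sigma$.

\begin{Prop}\label{prop-field}
On the whole interval $[0,T]$,
$$
\|\rho\|\le C\sigma\qquad\text{and}\qquad\|\rho-(\rho^0-\Gamma*\rho^0)\|\le CLT\sigma^2\,.
$$
\end{Prop}

\begin{proof}
Since $|\rho_k|\le1$, the norm of $\rho$ on $[0,\tau]$ is a continuous function of $\tau$, which vanishes at $\tau=0$. Consider any $\tau\le T$ for which $T\|\rho\|\le L^{-3/2}$. From \eqref{fixed},
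$$
\rho+K*\rho=\rho^0+r\,,\qquad r:=\int_0^1\big(\cM(\theta\rho)\rho+K*\rho\big)\,d\theta\,.
$$
Proposition \ref{prop-response} and \eqref{sigma} imply
\begin{equation}\label{r-est}
\|r\|\le C\big(LT\|\rho\|+T\sigma\big)\|\rho\|\le CL^{-1/2}\|\rho\|\,.
\end{equation}
By \eqref{resolvent}, we find $\|\rho\|\le C\sigma$ for $N$ large, so that in fact $T\|\rho\|\le CL^{-2}$. By continuity, this remains true up to $\tau=T$. Returning to \eqref{r-est} gives $\|r\|\le CLT\sigma^2$, and the second bound follows from \eqref{resolvent}.
\end{proof}

We may now apply Lemma \ref{lem-char} with $a=\rho$, $\tau=T$ and $\delta\le CT\sigma$. We have
$$
x_j(t)=X(t,z_j)\,,\qquad q_j(t)=q(t,z_j)\,,\qquad Y_j(t)=\d_vX(t,z_j)\,.
$$
Estimate \eqref{free} is then a consequence of \eqref{xi-est}.

\subsection{Estimate of the tangent map}
Let $(y_j)$ solve \eqref{tangent} with an initial datum of norm one, and set
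$$
b_k(t):=-\frac{ik}N\sum_le^{-ikx_l(t)}\,y_l(t)\,.
$$
Then $b\in\cA$, and \eqref{tangent} reads $\ddot y_j=q_jy_j+E_b(t,x_j)$. Consequently
$$
y_j(t)=y_j^0(t)+\eta(t,z_j)\,,\qquad y_j^0(t):=\d_xX(t,z_j)\,y_j(0)+\d_vX(t,z_j)\,\dot y_j(0)\,,
$$
and $\la y_j^0\ra\le CT$ by \eqref{xi-est}. Substituting in the definition of $b$, we obtain
$$
b=b^0+\cM(\rho)b\,,\qquad b_k^0:=-\frac{ik}N\sum_le^{-ikx_l(t)}\,y_l^0(t)\,,
$$
with $\|b^0\|\le CT^2$. Proposition \ref{prop-response} and \eqref{resolvent} lead to
$$
\|b\|\le CT^2+CL^{-1}\|b\|\,.
$$
Thus $\|b\|\le CT^2$, and \eqref{eta-est} gives $\la y_j\ra\le CT^3$. This is \eqref{tangent-bound}, and Theorem \ref{thm-window} is proved. \qed

\section{Optimality of the time scale}\label{sec-sharp}

In this section we prove Theorem \ref{thm-sharp}. Here $\P_N$ is the canonical measure and $f=M_\beta$. We choose
$$
T:=\frac{N^{1/3}}{L^5}\,,\qquad\sigma_0:=\sqrt{T/N}\,,\qquad\text{so that}\quad T\sigma_0=L^{-15/2}\,,\quad\sigma=L^{5/2}\sigma_0\,.
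$$
By Proposition \ref{prop-data}, we may fix $A$ such that $\P_N(\cG_N(A)^c)\le N^{-5}$.

\subsection{A lower bound on one window}
Let $\psi\ge0$ be a smooth nonzero function supported in $[1/4,3/4]$, and define
$$
Q(Z_N):=\int_0^Tq_1(t)\,\psi(t/T)\,dt\,.
$$

\begin{Lem}\label{lem-Q}
One has $\E_N|Q|\ge c\sigma_0$.
\end{Lem}

\begin{proof}
Recall that $q_1=\d_xE_\rho(t,x_1(t))$. Let $Q_0$ be obtained from $Q$ by replacing $\rho$ with $\rho^0-\Gamma*\rho^0$ and $x_1(t)$ with $x_1+tv_1$. On $\cG_N(A)$, Proposition \ref{prop-field} and \eqref{field-est} give
$$
|Q-Q_0|\le CLT\sigma^2=CL^{-3/2}\sigma_0\,.
$$
Explicitly, $Q_0=\frac1N\sum_l\sum_ke^{ik(x_1-x_l)}\gamma_k(v_1,v_l)$, where
$$
\gamma_k(v,v'):=k^2\hat W_k\int_0^T\psi(t/T)\,e^{ikt(v-v')}\Big(1-\int_0^t\Gamma_k(u)\,e^{ikuv'}du\Big)dt\,.
$$
We have $\sum_k|\gamma_k|\le CT$. Fix $k$ with $\hat W_k\ne0$. As $t\to\infty$, the parenthesis converges uniformly in $v'$ to $(1+\tilde K_k(-ikv'))^{-1}$, whose modulus is bounded from below. Hence $|\gamma_k|\ge cT$ whenever $|k(v-v')|\le1/T$.

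Let us first work under $\bar\mu^{\otimes N}$ and condition on $z_1$, with $|v_1|\le1$. The term $l=1$ contributes $O(T/N)=o(\sigma_0)$ to $Q_0$. For $l\ge2$, the sums over $k$ are independent, centered and bounded by $CT$. Their variance is
$$
\sum_k\int|\gamma_k(v_1,v')|^2M_\beta(v')\,dv'\ge cT\,.
$$
Since $T/\sqrt{NT}\to0$, the Berry--Esseen theorem shows that $|Q_0|\ge c\sigma_0$ with conditional probability at least $1/2$. This event therefore has $\bar\mu^{\otimes N}$-probability at least some $c_0>0$.

Finally $U_N$ is bounded in $L^1(\bar\mu^{\otimes N})$ by \eqref{UL1}, and the partition function is bounded by \eqref{phase}. The density of $\P_N$ with respect to $\bar\mu^{\otimes N}$ is thus bounded from below outside a set of probability $c_0/2$. It follows that $\P_N(|Q|\ge c\sigma_0)\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}
Set $n:=\lfloor L^8\rfloor$ and $S:=nT\le N^{1/3}L^3$. If $Y_1>0$ on $(0,S]$, then every smooth $y$ vanishing at $0$ and $S$ satisfies Jacobi's inequality
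$$
J(y):=\int_0^S(\dot y^2+q_1y^2)\,dt=\int_0^SY_1^2\Big(\frac d{dt}\frac y{Y_1}\Big)^2dt\ge0\,.
$$
We construct a random $y$ for which $J(y)$ has a negative mean. As in Hopf's theorem on conjugate points \cite{Hopf}, invariance is used to average the coefficient $q_1$. By exchangeability, \eqref{phase} and H\"older's inequality, we have for all $t$
\begin{equation}\label{meanq}
|\E_Nq_1(t)|=\Big|\sum_kk^2\hat W_k\,\E_N|\rho_k(0)|^2\Big|\le\frac CN\,.
\end{equation}

For $0\le p<n$, let $\psi_p(t):=\psi(t/T-p)$ and $Q_p:=Q\circ\Phi_{pT}=\int q_1\psi_p\,dt$. With $\varphi(t):=\sin(\pi t/S)$, define
$$
y:=\varphi\Big(1-\eps\sum_p\operatorname{sign}(Q_p)\,\psi_p\Big)\,,\qquad\eps:=\kappa T\sigma_0\,,
$$
where $\kappa>0$ is a small constant. Let $\cG^*$ be the event that $\Phi_{pT}(Z_N)\in\cG_N(A)$ for all $p<n$. Its complement has probability at most $N^{-4}$.

On $\cG^*$, we have $[q_1]\le C\sigma$ on each window $[pT,(p+1)T]$. On that window $\la(\varphi^2-\varphi(pT)^2)\psi_p\ra\le C/n$. Expanding $J$, we thus find on $\cG^*$
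$$
J(y)\le\int_0^Sq_1\varphi^2dt-2\eps\sum_p\varphi(pT)^2|Q_p|+C\Big(\frac1S+\frac{\eps^2n}T+\eps\sigma+\eps^2n\sigma\Big)\,.
$$
Both sides are always $O(N)$, so the complement of $\cG^*$ contributes $O(N^{-3})$ to their expectations. Lemma \ref{lem-Q} and \eqref{meanq} then give
$$
\frac{\E_NJ(y)}{\eps n\sigma_0}\le-c+C\kappa+C\Big(\frac1{\kappa T}+\frac{L^{15}}{\kappa n^2}+\frac{L^{5/2}}n+L^{-5}\Big)\,.
$$
Choosing $\kappa$ small and then $N$ large, we obtain $\E_NJ(y)\le-c\,\eps n\sigma_0$.

On the other hand $\la y^2\ra\le C$ on each window, so that $J(y)\ge-Cn\sigma$ on $\cG^*$. We conclude that
$$
\P_N\big(J(y)<0\big)\ge c\,\frac{\eps\sigma_0}\sigma\ge cL^{-10}\,.
$$
On this event $Y_1$ vanishes in $(0,S]$. \qed

\section{End of the proof of Theorem \ref{thm-main}, and open problems}\label{sec-end}

\subsection{Proof of Theorem \ref{thm-main}}
Take $f=M_\beta$ and $T=T_N$. By Proposition \ref{prop-data}, we can choose $A$ such that $\P_N(\cG_N(A)^c)\le N^{-m-1}$.

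We cut the time axis into windows of length $T$. We use \eqref{tangent-bound} when a window starts in $\cG_N(A)$, and \eqref{trivial} otherwise. The chain rule gives
$$
\log\|D\Phi_{nT}(Z_N)\|\le n\log(CT^3)+CT\,\#\{0\le p<n\,:\,\Phi_{pT}(Z_N)\notin\cG_N(A)\}\,.
$$
By Birkhoff's theorem, the proportion of bad windows converges almost surely to a function $\vartheta$ with $\E_N\vartheta\le N^{-m-1}$. Intermediate times are handled by \eqref{trivial}, and we obtain
$$
\lambda_N\le\frac{CL}{T_N}+C\vartheta=C\,\frac{L^4}{N^{1/3}}+C\vartheta\qquad\P_N\text{-almost surely}.
$$
Markov's inequality gives $\P_N(\vartheta>1/N)\le N^{-m}$, which proves the theorem. \qed

\medskip

For the HMF model $U_N\le0$, so that the level set $\{H_N=N/2\beta\}$ is a smooth compact manifold. Ruelle's inequality \cite{Rue} bounds the entropy by the mean of the sum of the positive exponents, hence by $2N\,\E_N\lambda_N$. Corollary \ref{cor-hmf} follows.

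\subsection{Open problems}\label{sec-open}\

\medskip
{\it The lower bound.}
We have not shown that $\lambda_N\ge cN^{-1/3}$, nor even that $\lambda_N>0$ on a set of positive measure. Subadditivity turns an estimate on one window into an upper bound only. For a lower bound, one would have to exclude that the stretching produced in one window is undone later.

\medskip
{\it The logarithms.}
The factor $(\log N)^4$ is presumably an artefact. Part of it comes from controlling the worst particle in every window.

\medskip
{\it Higher dimensions.}
On $\T^d$ the resonant velocities fill a slab, which contains about $T^{d-1}$ cells of size $1/T$. Lemma \ref{lem-disc} exploits no cancellation between cells, and a finer argument would be needed to keep the exponent $1/3$.

\medskip
{\it The ordered phase.}
Below the critical energy, it is argued in \cite{GTCPT} that $\lambda_N$ has a positive limit, because of particles close to the separatrix. This regime and the critical point are not covered by our method.

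\appendix

\section{The linearized Vlasov equation}\label{app-vlasov}

We recall the Volterra formulation of linear Landau damping (see \cite{Pen,MV}, and \cite{FR} for the HMF model).

The Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} reads as follows. If $K\in L^1(\R_+)$ and $1+\tilde K$ does not vanish on $\{\operatorname{Re}\zeta\ge0\}$, then there is $\Gamma\in L^1(\R_+)$ with $\Gamma+K*\Gamma=K$. In that case $1-\tilde\Gamma=(1+\tilde K)^{-1}$, and the solution of $b+K*b=g$ is $g-\Gamma*g$.

Since $|\hat f(u)|\le C(1+|u|)^{-3}$, we have $\|K_k\|_{L^1}\le C|\hat W_k|$. The theorem thus applies to each $K_k$ when $f$ is stable. For large $|k|$ one has $\|K_k\|_{L^1}\le1/2$, hence $\|\Gamma_k\|_{L^1}\le1$. Together with Lemma \ref{lem-norm}(iv), this proves \eqref{resolvent}.

\begin{Lem}
If $1+\beta\hat W_k>0$ for all $k$, then $M_\beta$ is stable.
\end{Lem}

\begin{proof}
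We may assume $\hat W_k\ne0$. An integration by parts gives
$$
\frac{\tilde K_k(\zeta)}{\beta\hat W_k}=1-\zeta\int_0^\infty e^{-\zeta t-k^2t^2/2\beta}dt\,,
$$
which for $\operatorname{Re}\zeta>0$ is equal to
$$
\int\frac{k^2v^2}{\zeta^2+k^2v^2}\,M_\beta(v)\,dv\,.
$$
If $\zeta\ge0$ is real, this quantity lies in $(0,1]$, so that $1+\tilde K_k(\zeta)>0$. If $\operatorname{Re}\zeta>0$ and $\zeta\notin\R$, then $\zeta^2\notin\R$ and the imaginary part is nonzero. If $\zeta=i\omega\ne0$, the imaginary part is $-\omega\int_0^\infty e^{-k^2t^2/2\beta}\cos(\omega t)\,dt\ne0$.
\end{proof}

\section{Initial data estimates}\label{app-data}

Let us first check \eqref{phase} for the HMF model. Here $\hat W_{\pm1}=-1/2$ and $U_N=-\frac1{2N}|\sum_je^{ix_j}|^2$. Let $G$ be a standard Gaussian vector in $\R^2$. Linearizing the square and using the bound $I_0(u)\le e^{u^2/4}$ on the modified Bessel function, we find for $\beta'<2$
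$$
\int e^{-\beta'U_N}\frac{dx_1\dots dx_N}{(2\pi)^N}=\E\,I_0\big(\sqrt{\beta'/N}\,|G|\big)^N\le\E\,e^{\beta'|G|^2/4}=\frac1{1-\beta'/2}\,.
$$

For a general potential, $U_N=\frac N2\sum_k\hat W_k|\rho_k|^2$, and $N|\rho_k|^2$ has mean one under $\bar\mu^{\otimes N}$. Hence
\begin{equation}\label{UL1}
\int|U_N|\,d\bar\mu^{\otimes N}\le\frac12\sum_k|\hat W_k|\,.
\end{equation}

\begin{Prop}\label{prop-data}
For every $m$ there is $A$ such that, for $N$ large, the complement of $\cG_N(A)$ has probability at most $N^{-m}$ under $\bar\mu^{\otimes N}$. If $f=M_\beta$ and \eqref{phase} holds, the same is true under the canonical and the microcanonical measures.
\end{Prop}

\begin{proof}
{\bf Step 1.} {\it The product measure.}
Outside an event of probability $CNe^{-cL^2}$, we have $\max_j|v_j|\le L^2/2$. As $\bar\mu(|v|>L^2)\le Ce^{-cL^2}$, it is enough to check \eqref{discrepancy} for rectangles contained in $\{|v|\le L^2\}$. Such a rectangle lies between two rectangles with corners on a grid of mesh $N^{-2}$, whose areas differ by $O(L^2N^{-2})$. There are at most $N^9$ grid rectangles. For each of them, since $\bar\mu(R)\le C|R|$, Bernstein's inequality shows that \eqref{discrepancy} fails with probability at most $2e^{-cAL}$. The claim follows for $A$ large.

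\medskip
{\bf Step 2.} {\it The canonical measure.}
Its density with respect to $\bar\mu^{\otimes N}$ is proportional to $e^{-\beta U_N}$. The normalization is bounded from below, by \eqref{UL1} and Jensen's inequality. By \eqref{phase}, the density is then bounded in $L^{\beta'/\beta}$. For any event $B$, H\"older's inequality gives
\begin{equation}\label{holder}
\P_N(B)\le C\,\bar\mu^{\otimes N}(B)^{1-\beta/\beta'}\,,
\end{equation}
and we apply Step 1 with a larger $m$.

\medskip
{\bf Step 3.} {\it The microcanonical measure.}
The positions have a density proportional to
$$
(1-2\beta U_N/N)_+^{N/2-1}\le1+e^{-\beta U_N}\,,
$$
and the normalization is again bounded from below by \eqref{UL1}. Given the positions, the velocities are uniform on a sphere. They can be written $v_j=ru_j$, where the $u_j$ are independent with law $M_\beta$, independent of the positions, and
$$
r^2=\frac{1-2\beta U_N/N}{\frac\beta N\sum_ju_j^2}\,.
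$$
The law of $(x_j,u_j)_{j\le N}$ satisfies \eqref{holder}. Changing one position modifies $U_N$ by at most $2\|W\|_\infty$. We may therefore combine Step 1 with McDiarmid's inequality for $U_N$ and Bernstein's inequality for $\sum_ju_j^2$. With probability at least $1-N^{-m}$, the configuration $(x_j,u_j)_{j\le N}$ is well distributed, $\max_j|u_j|\le L^2/2$, and $|r-1|\le C\sqrt{L/N}$.

Now let $R=I\times J$ and $R':=I\times r^{-1}J$. The number of points $(x_j,v_j)$ in $R$ is the number of points $(x_j,u_j)$ in $R'$. Moreover $|R'|\le2|R|$, and
$$
|\bar\mu(R')-\bar\mu(R)|\le C|r-1|\min(|R|,1)\le C\sqrt{|R|L/N}\,.
$$
Thus \eqref{discrepancy} holds for $(x_j,v_j)_{j\le N}$, with a larger constant $A$.
\end{proof}

\end{document}
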